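\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rb}{rb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\tsp}{\tau_{\mathrm{span}}}
\newcommand{\trb}{\tau_{\mathrm{rb}}}
\newcommand{\pfl}{p_{\mathrm{flat}}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Rainbow bases in random subsets of arbitrary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the elements of a matroid of rank $r$ arrive at random times and receive uniformly random colors from a set of $q\ge r$ colors. Frieze and McKay determined when a rainbow basis appears in the case of a complete graph. Bradshaw treated dense regular graphs and asked what happens in a general matroid. We answer this question for every matroid and every large $q$. Up to a factor $1+o(1)$, a rainbow basis appears at the later of two times: the time at which the elements first span, and an explicit deterministic time. Our main tool is an asymptotic min--max formula for the largest common independent set of two arbitrary matroids whose ground sets are identified at random. The same formula gives the rank, over any field, of $XPY$ for arbitrary matrices $X,Y$ and a random permutation matrix $P$.
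\end{abstract}
\maketitle

\section{Introduction}
When the elements of a matroid are colored, a set of elements is called \emph{rainbow} if no two of its members share a color. The rainbow bases of the cycle matroid of a connected graph are its rainbow spanning trees. For a fixed coloring, the theorems of Rado and Edmonds (see \cite{Schrijver}) tell us exactly when a rainbow basis exists. Their criterion involves every set of colors, however, and it is not clear when a random coloring satisfies it.

This problem was first studied for complete graphs. Frieze and McKay \cite{FM} proved that in the random graph process with $n-1$ random colors, a rainbow spanning tree appears as soon as the graph is connected and every color is present. This holds \emph{asymptotically almost surely} (\emph{a.a.s.}), meaning with probability tending to $1$. Aigner-Horev, Hefetz, and Lahiri \cite{AHL} found rainbow spanning trees in randomly perturbed dense graphs. Bradshaw \cite{Bradshaw} showed that edge probability $(2+\epsilon)\frac{\log n}{d}$ suffices in every $d$-regular $\Omega(n)$-edge-connected host graph. He concluded by asking under what conditions a randomly colored random subset of a matroid contains a rainbow basis. The rainbow threshold theorems of Bell, Frieze, and Marbach \cite{BFM} and of Han and Yuan \cite{HY} cover very general families of sets, and Aigner-Horev, Hefetz, Person, and Trushkin \cite{AHPT} recently applied them to pseudorandom hosts. These theorems do not identify leading constants, and they can lose a logarithmic factor.

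In this paper, we answer Bradshaw's question with no assumption on the matroid. Let $M$ be a matroid of rank $r\ge1$ on a finite set $E$, and let $q\ge r$. Independently, each element receives a uniform arrival time in $[0,1]$ and a uniform color in $[q]$. We write $E_p$ for the set of elements that have arrived by time $p$, so $E_p$ is a $p$-random subset of $E$. Let $\tsp$ be the first time at which $E_p$ spans $M$. Let $\trb$ be the first time at which $E_p$ contains a rainbow basis, with $\trb=\infty$ if this never happens. We define
\[
\rho_M(p)=\E\rk(E_p),\qquad \psi(u)=u\log(e/u),
\]
and, with the convention that $\rho_M^{-1}(y)=0$ for $y\le 0$,
\begin{equation}\label{eq:pstar}
p^*=\max\left\{\frac1u\,\rho_M^{-1}\bigl(r-q(1-\psi(u))\bigr)\;:\;\frac1q\le u\le 1-\frac1{\log q}\right\}.
\end{equation}
In words, $p^*$ is the first time $p$ at which the expected corank of $E_{up}$ is at most $q(1-u+u\log u)$ for all $u$ in this range. It may exceed $1$. Our main result is the following.

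\begin{theorem}\label{thmMain}
Fix $0<\epsilon<1$, and let $\tau^*=\max\{\tsp,p^*\}$. With probability $1-o(1)$ as $q\to\infty$, uniformly over all matroids of rank $1\le r\le q$, both of the following hold:
\begin{itemize}
\item $\trb\ge(1-\epsilon)\tau^*$;
\item if $(1+\epsilon)\tau^*\le1$, then $\trb\le(1+\epsilon)\tau^*$.
\end{itemize}
\end{theorem}

The random time $\tsp$ must appear in the statement, since it need not be concentrated. Also, $p^*$ cannot be replaced by the time at which all colors have appeared. For example, if $q=r$ and $M$ is the direct sum of the uniform matroids $U_{r/2,r^2}$ and $U_{r/2,r}$, then all colors appear by time $o(1)$ and $\tsp\to1/2$, while $p^*\to\log2$. For graphs, the threshold has a simpler description.

\begin{corollary}\label{corGraph}
Let $G$ be a connected multigraph on $n=r+1$ vertices, and let $q=r$. Then Theorem \ref{thmMain} holds for rainbow spanning trees of $G$ with $p^*$ replaced by
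\[
p_G=\max\frac{r\log(r/k)}{e(\mathcal P)}.
\]
The maximum is over $1\le k\le r/3$ and partitions $\mathcal P$ of $V(G)$ into $n+1-k$ parts, and $e(\mathcal P)$ counts the edges between different parts.
\end{corollary}

If $G$ is $d$-regular, then $e(\mathcal P)\ge d(n-2k+2)/2$, and hence $p_G=(2+o(1))\frac{\log n}{d}$. So the density and edge-connectivity assumptions of \cite{Bradshaw} are needed only to bound $\tsp$.

The function $\psi$ comes from a more general theorem, in which the coloring is replaced by an arbitrary second matroid.

\begin{theorem}\label{thmInt}
Let $M_1$ and $M_2$ be matroids with $m$ elements each, and let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be independent uniformly random orderings of their ground sets. Let $\nu$ be the largest size of a set $I\subseteq[m]$ for which $\{x_i:i\in I\}$ and $\{y_i:i\in I\}$ are both independent. Then
\[
\E\nu=\Theta+O(m^{7/8}),\qquad\text{where}\quad
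\Theta=\min_{0\le u\le1}\ \max_{0\le v\le1}\bigl[\rho_{M_1}(u)+\rho_{M_2}(v)-muv\bigr],
\]
and $\Pr(|\nu-\E\nu|\ge s)\le2e^{-s^2/(64m)}$ for all $s\ge0$. If the elements of $M_1$ and $M_2$ are column vectors over a common field, then the same statements hold for $\nu=\operatorname{rank}\sum_i x_iy_i^{\mathsf T}$. The implied constant is absolute.
\end{theorem}

When both matroids are disjoint unions of parallel classes, the pairs $(x_i,y_i)$ form a random bipartite multigraph with prescribed degrees. The first part of Theorem \ref{thmInt} then gives the bipartite matching formulas of Karp and Sipser \cite{KS} and of Bordenave, Lelarge, and Salez \cite{BLS}. The second part gives the rank of the biadjacency matrix. This was determined by Coja-Oghlan, Erg\"ur, Gao, Hetterich, and Rolvien \cite{CEGHR}, who also allow more general nonzero entries. These results rely on the graph being locally a tree, whereas Theorem \ref{thmInt} assumes no local structure.

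The second part of the theorem determines the rank of $XPY$ up to $O(m^{7/8})$, for any matrices $X,Y$ and a random $m\times m$ permutation matrix $P$. Equivalently, it gives the dimension of the intersection of two arbitrary linear codes after the coordinates of one are randomly permuted. In this setting, the formula is akin to the Maxwell construction of coding theory \cite{MMU}. The closest result for general matroids that we know of is due to Hessler and W\"astlund \cite{HW}, who give exact formulas for a minimum-cost problem with independent exponential costs.

Theorem \ref{thmInt} also tells us how close we are to a rainbow basis at each time.

\begin{theorem}\label{thmSize}
Let $M$ be a matroid of rank at most $q$, and let $0\le p\le1$. In expectation and a.a.s., the largest rainbow independent subset of $E_p$ has size
\[
\min_{0\le u\le1}\bigl[\rho_M(up)+q(1-\psi(u))\bigr]+o(q),
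\]
uniformly in $M$ and $p$ as $q\to\infty$.
\end{theorem}

We proceed as follows. In Section \ref{secInt}, we prove Theorem \ref{thmInt} by gradually separating the two matroids. In Section \ref{secSize}, we deduce Theorem \ref{thmSize}, using a random contraction to reduce the number of elements to $O(q)$. This leaves an error of $o(q)$, which we remove in Section \ref{secMain} to prove Theorem \ref{thmMain}.

\section{Tools}
We collect some facts for later use. For a subset $S$ of a colored matroid and a set $K\subseteq[q]$, we write $S_K$ for the set of elements of $S$ with color in $K$. We write $\rb(S)$ for the largest size of a rainbow independent subset of $S$. We identify a subset of a matroid with the corresponding restriction. The following two theorems of Edmonds can be found in \cite[Chapters 41 and 42]{Schrijver}.

\begin{theorem}\label{thmEdmonds}
\textup{(a)} The largest common independent set of two matroids on $E$ has size $\min_{J\subseteq E}[\rk_1(J)+\rk_2(E\setminus J)]$. In particular,
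\begin{equation}\label{eq:rado}
\rb(S)=\min_{K\subseteq[q]}\bigl[\rk(S_K)+q-|K|\bigr].
\end{equation}
\textup{(b)} A matroid is a union of $h$ independent sets if and only if $|X|\le h\rk(X)$ for every subset $X$.
\end{theorem}

We use the inequalities of Azuma and Hoeffding in their standard forms. We also need the concentration of configuration functions \cite[Section 3.3 and Theorem 6.12]{BLM}, in the following special case.

\begin{theorem}\label{thmBLM}
Let $X$ be $\rk(E_p)$ or $\rb(E_p)$, and let $\mu=\E X$. Then $\Var X\le\mu$, and for $0<k\le\mu$,
\[
\Pr(X\le k)\le e^{-\mu}(e\mu/k)^k\le e^{-(\mu-k)^2/(2\mu)}.
\]
\end{theorem}

Since $\rho_M'(p)=\sum_e\Pr(e\notin\cl(E_p\setminus\{e\}))$, the polynomial $\rho_M$ is concave, and $0\le\rho_M'\le|E|$. It is strictly increasing when $M$ has positive rank. The function $\psi$ is concave and strictly increasing on $[0,1]$, with $\psi(0)=0$ and $1-\psi(1-x)\ge x^2/2$.

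Our first lemma is the sampling argument of Karger, Klein, and Tarjan \cite{KKT}.

\begin{lemma}\label{lemSample}
\textup{(a)} For every matroid $M$ and $0<p\le 1$, we have $\E|E\setminus\cl(E_p)|\le\rho_M(p)/p$.

\textup{(b)} Let $\eta>0$, and let a matroid $S$ of rank at most $q$ be colored uniformly at random from $[q]$. Then a.a.s.\ every $K\subseteq[q]$ with $|K|\ge\eta q$ satisfies $|S\setminus\cl(S_K)|\le16q/\eta$.
\end{lemma}
\begin{proof}
Scan $E$ in a fixed order. Test whether an element belongs to $E_p$ only if it is not spanned by the elements of $E_p$ found so far. Each test succeeds with probability $p$, exactly $\rk(E_p)$ tests succeed, and every element outside $\cl(E_p)$ is tested. This proves (a).

For (b), apply the same procedure to $S_K$, which is a $(|K|/q)$-random subset of $S$. If the bound fails for $K$, then at most $q$ of the first $\lceil16q/\eta\rceil$ tests succeed. By the Chernoff bound, this has probability at most $e^{-7q}$. There are at most $2^q$ sets $K$.
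\end{proof}

We call a matroid \emph{$h$-robust} if it has $h$ bases with no common element. Equivalently, its dual is a union of $h$ independent sets. This property is preserved by contraction. For $h\ge2$, Theorem \ref{thmEdmonds}(b) shows that a matroid $N$ is $h$-robust if and only if
\begin{equation}\label{eq:robust}
|X|\ge\frac{h}{h-1}\bigl(\rk(N)-\rk(N\setminus X)\bigr)\quad\text{for all }X\subseteq N.
\end{equation}

\begin{lemma}\label{lemDelete}
Let $N$ be an $h$-robust matroid of rank $s$, and let $X$ be a $\sigma$-random subset of $N$. For every integer $\ell\ge1$ and every $0<\theta\le1$,
\[
\Pr\bigl(\rk(N\setminus X)\le s-\ell\bigr)\le(\theta\sigma)^\ell\exp\bigl(hs\sigma(2/\theta)^h\bigr).
\]
\end{lemma}
\begin{proof}
By restricting $N$ to the union of the $h$ bases, we may assume that it has at most $hs$ elements. The loss of rank $s-\rk(N\setminus X)$ is the nullity of $X$ in the dual matroid. If this is at least $\ell$, then $X$ contains an independent set $I$ of the dual together with $\ell$ further elements of its dual closure. If $|I|=i$, then this closure has at most $hi$ elements, so in particular $\ell\le hi$. Hence the probability is at most
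\[
\sum_{i\ge\ell/h}\frac{(hs)^i}{i!}\,2^{hi}\sigma^{i+\ell}\le(\theta\sigma)^\ell\sum_{i\ge0}\frac{\bigl(hs\sigma(2/\theta)^h\bigr)^i}{i!}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmInt}}\label{secInt}
We prove both parts together, and we refer to them as the \emph{matroid case} and the \emph{linear case}. We write $\rho_i=\rho_{M_i}$. For the estimate of $\E\nu$, we may assume that $m$ is large.

\subsection{Strategy outline}
Besides pairs $(x,y)$, we will allow unpaired elements, which we call \emph{singles}. Let $\Phi(t,a,b)$ be the expected optimum with $t$ pairs, $a$ singles from $M_1$, and $b$ singles from $M_2$. When $t=0$, the matroids do not interact, and $\Phi$ is known. Roughly speaking, a new pair raises the optimum when each of its two elements would do so as a single. This suggests the equation $\partial_t\Phi=\partial_a\Phi\cdot\partial_b\Phi$. We show that a smoothed version of $\Phi$ satisfies it up to an error that we can control. We then trade pairs for singles along suitable random paths.

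The choice of paths follows the adaptive interpolation method of Barbier, Macris, and Miolane \cite{BM,BMM}, and the differential equation is in the spirit of Mourrat \cite{Mourrat}. The smoothing plays the role of the random perturbation in \cite{CEGHR}.

\subsection{Pairs and singles}
A \emph{configuration} $C=(I,A,B)$ consists of a set $I$ of pairs $(x,y)$ with $x\in M_1$ and $y\in M_2$, and sets $A\subseteq M_1$ and $B\subseteq M_2$ of singles, such that no element is used twice. For $J\subseteq I$, let $J_1$ and $J_2$ be the sets of first and second coordinates. In the matroid case, we define
\[
\nu(C)=\min_{J\subseteq I}\bigl[\rk_1(A\cup J_1)+\rk_2(B\cup(I\setminus J)_2)\bigr].
\]
In the linear case, we define $\nu(C)$ as the rank of
\[
T=\begin{pmatrix}\sum_{(x,y)\in I}xy^{\mathsf T}&X_A\\ Y_B^{\mathsf T}&0\end{pmatrix},
\]
where the columns of $X_A$ and $Y_B$ are the vectors in $A$ and $B$. In both cases,
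\begin{equation}\label{eq:initial}
\nu(\emptyset,A,B)=\rk_1(A)+\rk_2(B).
\end{equation}
For unused elements $x\in M_1$ and $y\in M_2$, we write $C+x$ and $C+y$ for the addition of a single, and $C+xy$ for the addition of a pair. Let
\begin{gather*}
\delta_x=\nu(C+x)-\nu(C),\qquad \delta_y=\nu(C+y)-\nu(C),\\
\delta_{xy}=\nu(C+x+y)-\nu(C+x)-\nu(C+y)+\nu(C).
\end{gather*}

\begin{lemma}\label{lemLocal}
The value $\nu(I,A,B)$ is a submodular function of $A$. Moreover, $\delta_x,\delta_y,\delta_{xy}\in\{0,1\}$, and
\[
\delta_x\delta_y-\delta_{xy}\le\nu(C+xy)-\nu(C)\le\delta_x\delta_y.
\]
\end{lemma}
\begin{proof}
Consider the matroid case. Clearly $\delta_x,\delta_y\in\{0,1\}$. If $J$ and $J'$ are minimizers for $A$ and $A'$, then using $J\cup J'$ for $A\cup A'$ and $J\cap J'$ for $A\cap A'$ proves submodularity. If $J$ and $J'$ are minimizers for $C+x+y$ and $C$, then using $J\cup J'$ for $C+x$ and $J\cap J'$ for $C+y$ proves that $\delta_{xy}\ge0$. Both steps use only the submodularity of $\rk_1$ and $\rk_2$. Finally, $\nu(C+xy)=\min\{\nu(C+x),\nu(C+y)\}$, so the pair raises $\nu$ by exactly $\delta_x\delta_y$.

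In the linear case, let $\hat x$ and $\hat y$ be $x$ and $y$ padded with zeros. The single $x$ appends the column $\hat x$ to $T$, which gives submodularity. The single $y$ appends the row $\hat y^{\mathsf T}$, and the pair replaces $T$ by $T+\hat x\hat y^{\mathsf T}$. If $\delta_x=\delta_y=1$, then the pair raises the rank by one, and $\delta_{xy}=0$. If exactly one of $\delta_x,\delta_y$ is $1$, then the pair does not change the rank, and $\delta_{xy}=0$. Otherwise, write $\hat x=Tv$ and $\hat y^{\mathsf T}=z^{\mathsf T}T$, and let $s=z^{\mathsf T}Tv$. Then $\delta_{xy}=1$ exactly when $s\ne0$. The pair lowers the rank by one if $s=-1$, and it leaves the rank unchanged otherwise.
\end{proof}

For $t+a\le m$ and $t+b\le m$, let $C(t,a,b)$ have the pairs $(x_i,y_i)$ with $i\le t$, and the singles $x_{t+1},\dots,x_{t+a}$ and $y_{t+1},\dots,y_{t+b}$. Let $\nu(t,a,b)$ be its value, and let $\Phi(t,a,b)=\E\nu(t,a,b)$. By Theorem \ref{thmEdmonds}(a), the variable $\nu$ of Theorem \ref{thmInt} is $\nu(m,0,0)$.

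A transposition in either ordering affects at most two pairs or singles, so it changes $\nu(t,a,b)$ by at most $4$. The martingale that exposes the two orderings therefore has $2m$ differences, each bounded by $4$. Azuma's inequality gives the tail bound in Theorem \ref{thmInt}. The variance is at most $32m$, so
\begin{equation}\label{eq:conc}
\E|\nu(t,a,b)-\Phi(t,a,b)|\le6\sqrt m.
\end{equation}

\subsection{An approximate differential equation}
We write $\Delta_t,\Delta_a,\Delta_b$ for forward differences. Given $C(t,a,b)$, let $\alpha$ be the average of $\delta_x$ over unused $x$, and let $\beta$ be the average of $\delta_y$ over unused $y$. We can increase any of $t,a,b$ by adding uniformly random unused elements, chosen independently in the two matroids. Hence, by Lemma \ref{lemLocal},
\begin{equation}\label{eq:derivs}
\Delta_a\Phi=\E\alpha,\qquad\Delta_b\Phi=\E\beta,\qquad 0\le\E[\alpha\beta]-\Delta_t\Phi\le\Delta_a\Delta_b\Phi.
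\end{equation}
For fixed $t$ and $b$, we abbreviate $\bar\alpha(a)=\Delta_a\Phi(t,a,b)$ and $\bar\beta(a)=\Delta_b\Phi(t,a,b)$. Both lie in $[0,1]$. By submodularity, $\bar\alpha$ is nonincreasing, and by \eqref{eq:derivs}, $\bar\beta$ is nondecreasing.

We set $w=\lceil m^{5/8}\rceil$, $W=\lceil m^{3/4}\rceil$, and $L=\lceil m^{7/8}\rceil$, and we define
\[
\Psi(t,a,b)=\frac1W\sum_{i=0}^{W-1}\Phi(t,a+i,b),\qquad \osc(t,a,b)=\bar\alpha(a)-\bar\alpha(a+W).
\]

\begin{lemma}\label{lemPDE}
If $t+a+2W<m$ and $t+b<m$, then at the point $(t,a,b)$ we have $0\le\Delta_a\Delta_b\Psi\le1/W$ and
\[
-\osc-O(m^{-1/8})\le\Delta_t\Psi-\Delta_a\Psi\cdot\Delta_b\Psi\le O(m^{-1/8}).
\]
\end{lemma}
\begin{proof}
The first statement holds because $\Delta_a\Delta_b\Psi=(\bar\beta(a+W)-\bar\beta(a))/W$.

For the second, we begin by bounding the covariance of $\alpha$ and $\beta$. By submodularity, adding $w$ singles from $M_1$ raises $\nu$ by at most the number of them with $\delta_x=1$. Thus
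\[
w\alpha\ge\E[\nu(t,a+w,b)\mid C(t,a,b)]-\nu(t,a,b).
\]
The right side has mean at least $w\bar\alpha(a+w)$. By \eqref{eq:conc}, its expected distance from its mean is at most $12\sqrt m$. Therefore
\[
\E(\bar\alpha(a)-\alpha)_+\le\bar\alpha(a)-\bar\alpha(a+w)+12\sqrt m/w.
\]
Since $0\le\beta\le1$ and $\E\alpha=\bar\alpha(a)$, the left side is an upper bound for $|\E[\alpha\beta]-\bar\alpha(a)\bar\beta(a)|$. By \eqref{eq:derivs},
\[
|\Delta_t\Phi(t,a,b)-\bar\alpha(a)\bar\beta(a)|\le\bigl(\bar\alpha(a)-\bar\alpha(a+w)\bigr)+\bigl(\bar\beta(a+1)-\bar\beta(a)\bigr)+12\sqrt m/w.
\]
We average this inequality over the window $a,\dots,a+W-1$. The sums telescope, so $\Delta_t\Psi$ differs from the average of $\bar\alpha\bar\beta$ by at most $(w+1)/W+12\sqrt m/w=O(m^{-1/8})$.

The averages of $\bar\alpha$ and $\bar\beta$ over the window are $\Delta_a\Psi$ and $\Delta_b\Psi$. As $\bar\alpha$ and $\bar\beta$ are monotone in opposite directions, the average of $\bar\alpha\bar\beta$ is at most $\Delta_a\Psi\cdot\Delta_b\Psi$. As $\bar\alpha$ varies by at most $\osc$ on the window, this average is at least $\Delta_a\Psi\cdot\Delta_b\Psi-\osc$.
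\end{proof}

\subsection{Trading pairs for singles}
At a point $(t,a,b)$ as in Lemma \ref{lemPDE}, let $v=\Delta_a\Psi(t,a,b)$, and let $u\in[0,1]$ be arbitrary. Let $\xi$ and $\zeta$ be independent Bernoulli variables with means $u$ and $v$. Then
\[
\E\Psi(t,a+\xi,b+\zeta)-uv=\Psi+\Delta_a\Psi\cdot\Delta_b\Psi+uv\,\Delta_a\Delta_b\Psi,
\]
so Lemma \ref{lemPDE} gives
\begin{equation}\label{eq:step}
-\osc(t,a,b)-O(m^{-1/8})\le\Psi(t+1,a,b)-\bigl(\E\Psi(t,a+\xi,b+\zeta)-uv\bigr)\le O(m^{-1/8}).
\end{equation}

Let $n=m-3L$. We will use random paths that start at $(n,0,0)$ and move from $(t+1,a,b)$ to $(t,a+\xi,b+\zeta)$, where $\xi$ and $\zeta$ have means $u_t$ and $v_t$ that may depend on the current point. Along such a path $a,b\le n-t$, so all points considered below are in the permitted range. We note that $\E\nu=\Psi(n,0,0)+O(L)$.

The path ends at a point $(0,a_0,b_0)$. Put $\bar u=\frac1m\sum_tu_t$ and $\bar v=\frac1m\sum_tv_t$. The martingale sums $a_0-m\bar u$ and $b_0-m\bar v$ have variance at most $m$. Also, the expected rank of a uniform $a$-subset of $M_i$ is within $\sqrt m$ of $\rho_i(a/m)$. Hence, by \eqref{eq:initial},
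\begin{equation}\label{eq:end}
\E\Psi(0,a_0,b_0)=\E[\rho_1(\bar u)+\rho_2(\bar v)]+O(W).
\end{equation}

\emph{The upper bound.} Fix $u\in[0,1]$, and take $u_t=u$ and $v_t=\Delta_a\Psi(t,a,b)$ at each step. Summing the right inequality of \eqref{eq:step} and using $\bar u\le u$, we obtain
\[
\Psi(n,0,0)\le\E[\rho_1(u)+\rho_2(\bar v)-mu\bar v]+O(m^{7/8}).
\]
Minimizing over $u$ gives $\E\nu\le\Theta+O(m^{7/8})$.

\emph{The lower bound.} Here we must avoid points at which $\osc$ is large. We define
\[
\hat\Psi(t,a,b)=\min_{0\le z\le2L}\bigl[\Psi(t,a+z,b)+2(z-L)^2/L\bigr].
\]
Since $0\le\Delta_a\Psi\le1$, we have $0\le\hat\Psi-\Psi\le L$.

\begin{claim}\label{claimOsc}
If $z$ attains the minimum defining $\hat\Psi(t+1,a,b)$, then $\osc(t,a+z,b)=O(m^{-1/8})$.
\end{claim}
\begin{proof}
Comparing $z$ with $L$ gives $2(z-L)^2/L\le|z-L|$, so $|z-L|\le L/2$. We may therefore compare $z$ with $z\pm2W$. Writing $c=a+z$ and using $|\Delta_t\Psi|\le1$, we obtain
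\[
2\Psi(t,c,b)-\Psi(t,c-2W,b)-\Psi(t,c+2W,b)\le16W^2/L+4.
\]
The left side equals $\sum_{j=0}^{2W-1}[\Delta_a\Psi(t,c-1-j,b)-\Delta_a\Psi(t,c+j,b)]$. Every term is nonnegative, and each term with $j\ge W$ is at least $\osc(t,c,b)$. Thus $\osc(t,c,b)\le16W/L+4/W$.
\end{proof}

At the point $(t+1,a,b)$, we choose such a $z$, and we take
\[
v_t=\Delta_a\Psi(t,a+z,b),\qquad u_t=\rho_2'(v_t)/m\in[0,1].
\]
Applying the left inequality of \eqref{eq:step} at $(t,a+z,b)$, together with Claim \ref{claimOsc}, gives
\[
\hat\Psi(t+1,a,b)\ge\E\hat\Psi(t,a+\xi,b+\zeta)-u_tv_t-O(m^{-1/8}).
\]
We sum this along the path and apply \eqref{eq:end}. Since $\rho_1$ and $\rho_2$ are concave and vanish at $0$,
\begin{align*}
\Psi(n,0,0)&\ge\E\Bigl[\rho_1(\bar u)+\rho_2(\bar v)-\sum_tu_tv_t\Bigr]-O(m^{7/8})\\
&\ge\frac1m\,\E\sum_t\bigl[\rho_1(u_t)+\rho_2(v_t)-mu_tv_t\bigr]-O(m^{7/8}).
\end{align*}
By our choice of $u_t$, the value $v_t$ maximizes the concave function $\rho_2(v)-mu_tv$. So each of the $n$ summands is at least $\Theta$. As $\Theta\le m$, it follows that $\E\nu\ge\Theta-O(m^{7/8})$. This proves Theorem \ref{thmInt}. \qed

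\section{Proof of Theorem \ref{thmSize}}\label{secSize}
For a matroid $S$, we write $\Theta_q(S)=\min_{0\le u\le 1}[\rho_S(u)+q(1-\psi(u))]$. We first obtain an error term that depends on the number of elements.

\begin{lemma}\label{lemColor}
If a matroid $S$ with $m$ elements is colored uniformly at random from $[q]$, then $\E\rb(S)=\Theta_q(S)+O(m^{7/8})$.
\end{lemma}
\begin{proof}
Let $M_2$ be the matroid whose parallel classes are the color classes and whose independent sets are the rainbow sets. After conditioning on the sizes of the color classes, we can apply Theorem \ref{thmInt} to $S$ and $M_2$.

Let $f(v)=q(1-e^{-mv/q})$. Then $\E\rho_{M_2}(v)=q(1-(1-v/q)^m)=f(v)+O(1)$. Recoloring one element changes $\rho_{M_2}(v)$ by at most $1$, so its variance is at most $m$. Both functions are $m$-Lipschitz, so a grid of $\lceil m^{1/4}\rceil$ points shows that $\E\sup_v|\rho_{M_2}(v)-f(v)|=O(m^{3/4})$. We may therefore replace $\rho_{M_2}$ by $f$ in $\Theta$.

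Let $u_0=e^{-m/q}$. For $u\ge u_0$, the maximum of $f(v)-muv$ is attained at $v=\frac qm\log\frac1u$ and equals $q(1-\psi(u))$. For $u\le u_0$, the maximum is $f(1)-mu$. Since $\rho_S'\le m$, both $\rho_S(u)+f(1)-mu$ and $\rho_S(u)+q(1-\psi(u))$ are nonincreasing on $[0,u_0]$. Hence the min--max equals $\Theta_q(S)$.
\end{proof}

Now let $S$ be a fixed matroid of rank at most $q$, with any number of elements, colored at random. Fix a small $\eta>0$, and let $Z$ be an $\eta^2$-random subset of $S$, independent of the coloring. By \eqref{eq:rado},
\[
\nu_Z:=\rk(Z)+\rb(S/Z)=\min_K\bigl[\rk(S_K\cup Z)+q-|K|\bigr],
\]
so $\rb(S)\le\nu_Z\le q$. Let $K$ attain the minimum in \eqref{eq:rado} for $S$, chosen independently of $Z$. If $|K|<\eta q$, then $\rb(S)\ge\nu_Z-\eta q$. Otherwise, we use the bound $\nu_Z\le\rb(S)+|Z\setminus\cl(S_K)|$ and Lemma \ref{lemSample}(b). Altogether,
\begin{equation}\label{eq:contract}
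0\le\E\nu_Z-\E\rb(S)\le17\eta q+o(q).
\end{equation}

By Lemma \ref{lemSample}(a), the expected number of nonloops in $S/Z$ is at most $q/\eta^2$. Applying Lemma \ref{lemColor} to these nonloops gives
\[
\E\nu_Z=\E\min_u\bigl[\rk(Z)+\rho_{S/Z}(u)+q(1-\psi(u))\bigr]+o(q).
\]
The quantity $\rk(Z)+\rho_{S/Z}(u)$ is always at least $\rho_S(u)$, so $\E\nu_Z\ge\Theta_q(S)-o(q)$.

For the other direction, let $u_1$ attain the minimum in $\Theta_q(S)$. If $u_1\ge\eta^2$, we take $u=u_1-\eta^2$. Then $\E[\rk(Z)+\rho_{S/Z}(u)]\le\rho_S(u_1)$ and $\psi(u)\ge\psi(u_1)-\psi(\eta^2)$, so
\[
\E\nu_Z\le\Theta_q(S)+q\psi(\eta^2)+o(q).
\]
If $u_1<\eta^2$, the same bound follows from $\nu_Z\le q$. As $\eta$ is arbitrary, \eqref{eq:contract} shows that $\E\rb(S)=\Theta_q(S)+o(q)$, uniformly in $S$.

Finally, we take $S=E_p$. For each $u$, the variable $\rho_S(u)$ has mean $\rho_M(up)$, and its variance is at most $\Var\rk(E_{up})\le q$. Since $\rho_S$ is monotone and $\psi$ is uniformly continuous, it suffices to consider a fine fixed grid of values $u$, and we obtain
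\[
\E\Theta_q(S)=\min_u[\rho_M(up)+q(1-\psi(u))]+o(q).
\]
By Theorem \ref{thmBLM}, $\Var\rb(E_p)\le q$. This proves Theorem \ref{thmSize}. \qed

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

\subsection{Strategy outline}
We first reduce to the case $q=r$. If $q>r$, let $M_N=M\oplus U_{q-r,N}$, which has rank $q$. Almost surely, for all large $N$, the second summand receives every color before any element of $M$ arrives. In that case, $M_N$ and $M$ have the same values of $\tsp$ and $\trb$. Moreover, $\rho_{M_N}\le\rho_M+q-r$, and the difference tends to $0$ uniformly on compact subsets of $(0,1]$. Hence the value of $p^*$ for $M_N$ tends to that for $M$. Our error probabilities will be uniform in the matroid, so the theorem for $M$ follows by letting $N\to\infty$.

From now on, $q=r$ is large and $\rho=\rho_M$. Let $u^*$ attain the maximum in \eqref{eq:pstar}, so that $\rho(u^*p^*)=r\psi(u^*)$. This is at most $r-r/(2\log^2r)$, so Theorem \ref{thmBLM} and Chebyshev's inequality give
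\begin{equation}\label{eq:nospan}
\tsp>u^*p^*\quad\text{a.a.s.}
\end{equation}

We call a color set $K$ \emph{deficient} for $S$ if $\rk(S_K)<|K|$. By \eqref{eq:rado}, $S$ contains a rainbow basis exactly when no set is deficient. Both halves of the proof have three cases. For the lower bound, the cases depend on whether $u^*$ is near $0$, near $1$, or in between. For the upper bound, they depend in the same way on $|K|/r$. Theorem \ref{thmSize} handles the middle case each time.

\subsection{Before the threshold}
We define
\[
\pfl=\max\left\{\frac{r\log(r/k)}{|E\setminus F|}\;:\;F\text{ is a flat of rank }k-1,\ 1\le k\le r/3\right\}.
\]

\begin{lemma}\label{lemFlat}
Let $0<\epsilon<1$.

\textup{(a)} A.a.s., $\trb>(1-\epsilon)\pfl$.

\textup{(b)} There is a constant $\eta=\eta(\epsilon)>0$ such that if $u^*\le\eta$, then $\pfl\ge(1-\epsilon)p^*$.
\end{lemma}
\begin{proof}
(a) Let $F$ attain the maximum, and let $p=\min\{1,(1-\epsilon)\pfl\}$. The number of colors missing from $E_p\setminus F$ has mean
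\[
r(1-p/r)^{|E\setminus F|}\ge(1-o(1))\,k(r/k)^{\epsilon}\ge(1-o(1))\max\{3^\epsilon k,r^\epsilon\}.
\]
The events that different colors are missing are negatively correlated, so the variance is at most the mean. Thus a.a.s.\ at least $k$ colors are missing. A rainbow basis uses every color and has at most $k-1$ elements in $F$, so $E_p$ contains none.

(b) Write $u=u^*$, and consider the random flat $\cl(E_{up^*})$. By Lemma \ref{lemSample}(a) and two applications of Markov's inequality, some outcome $F$ satisfies both
\[
|E\setminus F|\le(1+\epsilon/2)\frac{r\psi(u)}{up^*}=(1+\epsilon/2)\frac{r\log(e/u)}{p^*}\qquad\text{and}\qquad\rk(F)\le\frac{4r\psi(u)}{\epsilon}.
\]
Let $k=\rk(F)+1$. Since $r\psi(u)\ge1$, we have $k/r\le5\psi(u)/\epsilon$. If $\eta$ is small, this is at most $\min\{1/3,(u/e)^{1-\epsilon/2}\}$. Hence $\pfl\ge\frac{1-\epsilon/2}{1+\epsilon/2}\,p^*\ge(1-\epsilon)p^*$.
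\end{proof}

We now prove the first part of Theorem \ref{thmMain}. Since $\trb\ge\tsp$, it suffices to show that $E_p$ a.a.s.\ has no rainbow basis when $p=\min\{1,(1-\epsilon)p^*\}$. If $u^*\le\eta(\epsilon/2)$, this follows from both parts of Lemma \ref{lemFlat}, applied with $\epsilon/2$. If $u^*\ge1-\epsilon$, it follows from \eqref{eq:nospan}. Otherwise, let $u=u^*/(1-\epsilon)$. Then $up\le u^*p^*$, so
\[
\rho(up)+r(1-\psi(u))\le r-r(\psi(u)-\psi(u^*))\le(1-c)r
\]
for some $c=c(\epsilon)>0$. By Theorem \ref{thmSize}, a.a.s.\ $\rb(E_p)<r$.

\subsection{After the threshold}
The second part of Theorem \ref{thmMain} will follow from the next lemma.

\begin{lemma}\label{lemAfter}
Fix $0<\epsilon<1$, and suppose that $(1+\epsilon)p^*\le p\le1$. Let $S=E_p$ and $S'=E_{p/(1+\epsilon)}$. The probability that $S'$ spans $M$ but $S$ contains no rainbow basis is $o(1)$, uniformly in $M$ and $p$.
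\end{lemma}

We choose constants
\[
\lambda=\frac{\epsilon}{1+\epsilon},\qquad h=\Bigl\lceil\frac2\lambda\Bigr\rceil,\qquad\theta=\frac{\lambda}{2e^2},\qquad\delta=\frac\lambda h\Bigl(\frac\theta2\Bigr)^h,
\]
and then a constant $\eta>0$ that is sufficiently small in terms of these. Given the colored set $S$, the set $S'$ is obtained by deleting each element independently with probability $\lambda$. By the definition of $p^*$,
\begin{equation}\label{eq:above}
\rho\Bigl(\frac{up}{1+\epsilon}\Bigr)\ge r\psi(u)\qquad\text{for }\frac1r\le u\le1-\frac1{\log r}.
\end{equation}
By monotonicity, the same inequality holds up to $o(r)$ for all $u\in[0,1]$. Theorem \ref{thmSize} therefore gives
\begin{equation}\label{eq:almost}
\E\rk(S')\ge\E\rb(S')=r-o(r).
\end{equation}
Lemma \ref{lemAfter} follows from the next three claims.

\begin{claim}
A.a.s., no set $K$ with $|K|\le\eta r$ is deficient for $S$.
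\end{claim}
\begin{proof}
Let $|K|=k\ge1$ and $\Lambda=\log(er/k)$, and note that $\Lambda\ge\log(e/\eta)$ is large. The set $S_K$ is a $(kp/r)$-random subset of $E$. Taking $u=(1+\epsilon)k/r$ in \eqref{eq:above} shows that its expected rank is at least $(1+\epsilon/2)k\Lambda$. By Theorem \ref{thmBLM},
\[
\Pr(\rk(S_K)\le k)\le e^{-(1+\epsilon/2)k\Lambda}\bigl(e(1+\epsilon/2)\Lambda\bigr)^k\le e^{-(1+\epsilon/4)k\Lambda}.
\]
There are at most $e^{k\Lambda}$ sets of size $k$, and $\sum_{1\le k\le\eta r}(k/(er))^{\epsilon k/4}=o(1)$.
\end{proof}

\begin{claim}
A.a.s., no set $K$ with $\eta r\le|K|\le(1-\eta)r$ is deficient for $S$.
\end{claim}
\begin{proof}
Let $\mathcal B$ be the event that such a deficient set exists and that the conclusion of Lemma \ref{lemSample}(b) holds for $S$. It suffices to show that $\Pr(\mathcal B)=o(1)$.

Condition on a colored set $S$ for which $\mathcal B$ holds. Let $K$ be such a deficient set, and let $F=\cl(S_K)$. As $|S\setminus F|\le16r/\eta$, at least $\eta r/2$ colors outside $K$ appear at most $32/\eta^2$ times on $S\setminus F$. Let $J$ be the set of colors outside $K$ that do not appear on $S'\setminus F$. The conditional expectation of $|J|$ is at least $cr$, where $c=\frac\eta2\lambda^{32/\eta^2}$. Since $S'_{K\cup J}\subseteq F$, \eqref{eq:rado} gives
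\[
\rb(S')\le\rk(F)+r-|K|-|J|\le r-|J|.
\]
Hence $cr\Pr(\mathcal B)\le r-\E\rb(S')$, which is $o(r)$ by \eqref{eq:almost}.
\end{proof}

\begin{claim}
The probability that $S'$ spans $M$ and some set $K$ with $|K|\ge(1-\eta)r$ is deficient for $S$ is $o(1)$.
\end{claim}
\begin{proof}
We first remove from $S$ the few elements that prevent it from being robust. Choose $H\subseteq S$ to maximize $|H|-\frac h{h-1}\rk(H)$, by a rule that depends only on the uncolored set $S$, and let $R=S\setminus H$. Comparing $H$ with its subsets verifies \eqref{eq:robust}, so $H$ is $h$-robust. Comparing $H$ with $S$ gives $\rk(S)-\rk(H)\ge(1-1/h)|R|$.

If $S'$ spans, it follows that $|S'\cap R|\ge(1-\lambda/2)|R|$. By Hoeffding's inequality, this has probability at most $e^{-\lambda^2|R|/2}$ given $S$. So, with $\ell_0=\lceil\sqrt{\log r}\rceil$, the probability that $S'$ spans and $|R|>\ell_0$ is $o(1)$.

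Next, let $\pi(S)=\Pr(\rk(S')<r-\delta r/2\mid S)$. By \eqref{eq:almost} and Theorem \ref{thmBLM}, we have $\E\pi(S)\le e^{-\delta^2r/32}$. So a.a.s.\ $\pi(S)\le e^{-\delta^2r/64}$.

We may thus fix an uncolored spanning set $S$ with $|R|\le\ell_0$ and $\pi(S)\le e^{-\delta^2r/64}$, and bound the probability over the coloring alone. The elements of $R$ a.a.s.\ receive distinct colors, and we condition on such a coloring of $R$.

The set $[r]$ is not deficient, as $S$ spans. Let $J$ be a set of $j$ colors, where $1\le j\le\eta r$. Suppose that $w$ of them appear on $R$, and let $i=j-w$. If $[r]\setminus J$ is deficient, then deleting $S_J$ from $S$ lowers the rank by at least $j+1$. By submodularity, this implies
\begin{equation}\label{eq:loss}
\rk(H)-\rk(H\setminus H_J)\ge i+1.
\end{equation}

The set $H_J$ is a $(j/r)$-random subset of $H$. We generate it by choosing a $\lambda$-random subset $Y$ of $H$ and then a $\sigma$-random subset of $Y$, where $\sigma=j/(\lambda r)$. The matroid $N=H/(H\setminus Y)$ is $h$-robust and has rank $s=\rk(H)-\rk(H\setminus Y)$. Since $H\setminus Y$ is distributed as $S'\cap H$, and $|R|\le\delta r/2$, we have $\Pr(s>\delta r)\le\pi(S)$.

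If $s\le\delta r$, then $hs\sigma(2/\theta)^h\le j$. Applying Lemma \ref{lemDelete} to $N$, we see that \eqref{eq:loss} has probability at most
\[
e^{-\delta^2r/64}+e^j\Bigl(\frac{j}{2e^2r}\Bigr)^{i+1}.
\]
As $\eta$ is small, there are at most $e^{\delta^2r/128}$ sets $J$, so the first terms sum to $o(1)$. For given $w$ and $i$, there are at most $\binom{\ell_0}wr^i/i!$ sets $J$. Using $j^i/i!\le e^j$, the second terms sum to at most
\[
\sum_{w=0}^{\ell_0}\sum_{i\ge0}\binom{\ell_0}we^{2(i+w)}\,\frac{i+w}r\,(2e^2)^{-i}\le\frac{(1+e^2)^{\ell_0}(2+2\ell_0)}r=o(1).\qedhere
\]
\end{proof}

We now finish the proof of Theorem \ref{thmMain}. Let $\mu$ be the median of $\tsp$, and fix a large integer $k$. A union of $k$ independent copies of $E_p$ is stochastically contained in $E_{\min\{1,kp\}}$. Hence
\[
\Pr(\tsp>k\mu)\le2^{-k}\qquad\text{and}\qquad\Pr(\tsp\le\mu/k)\le1-2^{-1/k}.
\]
So $\tau^*\in[x,k^2x]$, where $x=\max\{\mu/k,p^*\}$, except with a probability that tends to $0$ as $k\to\infty$.

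Let $p_i=(1+\epsilon)^ix$ for $0\le i\le\lceil\log_{1+\epsilon}k^2\rceil$. As this is a bounded number of values, a.a.s.\ the event in Lemma \ref{lemAfter} occurs for none of the times $p=(1+\epsilon)p_i\le1$. Take the least $i$ with $p_i\ge\tau^*$. Then $E_{p_i}$ spans, and $p_i\le(1+\epsilon)\tau^*$. Thus $\trb\le(1+\epsilon)^2\tau^*$ whenever the right side is at most $1$. Letting $k\to\infty$ and replacing $\epsilon$ by $\epsilon/3$ completes the proof. \qed

\subsection{Graphs}
Finally, we prove Corollary \ref{corGraph}. Splitting the parts of $\mathcal P$ into connected pieces does not change $e(\mathcal P)$ and does not increase $k$, so $p_G=\pfl$. The lower bound is therefore Lemma \ref{lemFlat}(a).

For the upper bound, let $\gamma=\epsilon/4$ and $p=\min\{(1-\gamma)p^*,1/(1+\epsilon)\}$. By Theorem \ref{thmMain}, applied with $\epsilon/10$, it suffices to show that either $p_G\ge(1-\gamma)p^*$ or a.a.s.\ $\tsp>p$. Let $p_0=u^*p^*$. By Lemma \ref{lemFlat}(b) and \eqref{eq:nospan}, we may assume that $u^*>\eta(\gamma)$ and $p_0<p$. Then $u^*<1-\gamma$, so the expected number $\kappa$ of components of the graph $(V(G),E_{p_0})$ is at least $\gamma^2r/2$.

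For a component $C$ of this graph, let $d(C)$ be the number of edges of $G$ leaving $C$. By Lemma \ref{lemSample}(a), $\E\sum_Cd(C)\le2r/p_0$. The set $C$ is still a component at time $p$ with conditional probability at least $(1-p)^{d(C)}\ge e^{-Apd(C)}$, where $A$ depends only on $\epsilon$. By Jensen's inequality, the expected number of components at time $p$ is at least
\[
\kappa\exp\Bigl(-\frac{2Arp}{\kappa p_0}\Bigr)=\Omega(r),
\]
since $p/p_0\le1/\eta(\gamma)$. By Theorem \ref{thmBLM}, a.a.s.\ $\tsp>p$. \qed

\section{Conclusion}
A random coloring of a matroid is one instance of a random identification of two matroids. In that general setting, Theorem \ref{thmInt} locates the largest common independent set up to $O(m^{7/8})$. We have not optimized the exponent, and we do not know whether the error is always $O(m^{1/2+o(1)})$.

Our passage from an almost complete rainbow independent set to a rainbow basis used the fact that all colors are equally likely. It would be interesting to carry out this step for two arbitrary matroids of equal rank. If their ground sets are identified at random and the elements arrive at random times, when does the first common basis appear?

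\end{document}
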